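\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{mainres}{Main Result}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\DeclareMathOperator{\rk}{rank}

\title{\large EXACT GRAPH QUILTING: RECOVERING EDGES BETWEEN\\ VARIABLES THAT ARE NEVER OBSERVED TOGETHER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Graph Quilting, a Gaussian graphical model must be selected from data in which many pairs of variables are never recorded together. Vinci, Dasarathy and Allen recover the edges among the observed pairs and a superset of the other edges, assuming weak distortion from the unobserved edges and an incoherence condition. We show that the whole graph can often be recovered exactly, without either assumption. Our first procedure tests ranks of observed covariance submatrices. For every graph, every observation pattern and almost every precision matrix, it returns either the true graph or an explicit failure, and a condition on disjoint paths determines which. For almost every $d$-regular graph with $d\ge4$, it succeeds once the recording sessions share $d+3$ variables. Our second procedure applies to graphs whose girth exceeds a constant, and to sessions connected through well-spread overlaps. It recovers every edge from $O(\log p)$ samples per session, uniformly over well-conditioned precision matrices with edges bounded away from zero. A lower bound shows that the order $\log p$ is optimal, and that exponential dependence on the distance to the overlaps is unavoidable.
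\end{abstract}

\section{Introduction}
A Gaussian graphical model encodes the conditional dependences of a vector $X\sim N(0,\Sigma)$ in a graph $G=(V,E)$ on $V=\{1,\dots,p\}$, whose edges are the nonzero off-diagonal entries of $\Theta=\Sigma^{-1}$ \cite{lau}. When all variables are recorded together and $G$ is sparse, standard estimators find $G$ from a number of samples logarithmic in $p$ \cite{cll,rwry}. This paper concerns the case in which each sample reveals only some of the variables.

\subsection{The exact Graph Quilting problem}
Let the data come from sessions that record blocks $V_1,\dots,V_K$ covering $V$. Then $\Sigma_{ij}$ can be estimated only on $O=\bigcup_kV_k\times V_k$. Vinci, Dasarathy and Allen \cite{vda} named the task of learning $G$ from such data \emph{Graph Quilting}. They recover the edges $E_O$ that lie in $O$, and a superset of the remaining edges $E_{O^c}$. We ask when $E_{O^c}$ itself can be recovered.

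\subsection{Exact recovery in applied contexts}
The motivating example of \cite{vda} is calcium imaging, where overlapping groups of neurons are scanned at different times. With two sessions, their superset pairs every neuron that has an unobserved edge on one side with every such neuron on the other side. It can therefore contain order $p^2$ pairs when $G$ has order $p$ edges. Exact recovery removes this ambiguity, and its conditions tell an experimenter how the sessions should overlap.

\subsection{Related literature}
Three groups of papers bear on our results. The first studies Graph Quilting itself. Let $\tilde\Theta$ be the inverse of the maximum determinant completion of $\Sigma_O$, and let $\tilde d$ be its maximum degree. The main theorem of \cite[Theorem 4.2]{vda} assumes that $\tilde\Theta$ distorts the off-diagonal entries of $\Theta_O$ by less than half the weakest edge in $O$, that $\tilde\Theta$ is incoherent, and that two conditions making the distortions detectable hold. It returns $E_O$ and a superset $\mathcal S_{\rm off}\supseteq E_{O^c}$ from order $\tilde d^2\log p$ samples. Since $\tilde\Theta$ is built from Schur complements, $\tilde d$ can be of order $p$ for a graph of bounded degree. The theorem was extended to Gaussian copulas in \cite{czda}. Exact recovery is proved in \cite{cza} when $\Sigma$ is a low-rank matrix plus a multiple of the identity. For bounded-degree graphs without isolated nodes, that rank must be of order $p$.

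The second group merges graphs learned on different variable sets. Keret, Taeb and Shojaie \cite{kts} identify $G$ up to the class of graphs that have the same marginal graph on every block, and they allow the distribution to vary between blocks. Their class can single out some edges in $O^c$, but it carries little information when the marginal graphs are complete. They leave open the efficient use of covariance rank constraints to refine it. We give such a procedure for blocks with a common Gaussian distribution. Related uses of linearity for directed models on overlapping variable sets appear in \cite{heh,wang}.

The third group supplies our tools. The link between covariance ranks and graph separation is due to Sullivant, Talaska and Draisma \cite{std}, and was used in \cite{ltvz} to learn graphs from freely chosen covariance queries. Our linear equations are instrumental variable equations, whose sparse solutions are studied in \cite{pp,hpb} for a single response. Our test (T2) checks that a circuit is closed in a matroid of the type introduced by Mason \cite{mason}. Labeling vectors by an assignment problem follows \cite{lingam}. Algorithm~\ref{alg:tree} uses the multiplicativity of correlations on trees, as in \cite{choi}. The closest result to Theorem~\ref{thm:tree} is that of Anandkumar and Valluvan \cite{av}, who learn large-girth graphs with latent nodes from one block, at a cost exponential in a depth parameter. Their latent nodes are unlabeled and have degree at least three, and no blocks have to be joined.

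\subsection{Main contributions}
\paragraph{Exact recovery in $O$ and $O^c$.} Call a node a \emph{witness} of a set $S$ if it is observed jointly with each node of $S$. Column $j$ of $\Theta$ solves linear equations indexed by the witnesses of the neighborhood of $j$. All coefficients of these equations are observed, even when no edge at $j$ is. We give a test that separates true columns from all other sparse solutions.

\begin{mainres}[\textsc{Certified exact recovery}]
For every $G$, every $O$ and almost every $\Theta$, Algorithm~\ref{alg:rank} returns either $\Theta$ or the message ``incomplete''. It returns $\Theta$ exactly when all degrees are at most its input $d$ and every node satisfies a condition on disjoint paths to witnesses. The same conclusion holds for $E$, with high probability, from order $d^2\mu^{-2}\log p$ samples, where $\mu>0$ is a singular value margin.
\end{mainres}

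The edges in $O^c$ may be arbitrarily strong, and no incoherence is needed. Running the method of \cite{vda} whenever the message is ``incomplete'' retains its population guarantee for almost every $\Theta$, and replaces the superset by $E_{O^c}$ whenever our condition holds.

\begin{mainres}[\textsc{Identifiability from few pairs}]
Let $G$ have degrees at most $d$, and suppose that no $d$ or fewer nodes split it into two parts of at least two nodes each. If the blocks share $d+3$ nodes, then almost every $\Theta$ is the unique sparsest precision matrix that agrees with $\Sigma_O$.
\end{mainres}

Thus a graph can be identified although all but $d(d+3)$ of its edges lie in $O^c$.

\paragraph{Uniform guarantees in high dimensions.} For locally tree-like graphs we remove the margin, the null set, and the need for a common overlap.

\begin{mainres}[\textsc{Logarithmic sample size}]
Suppose that degrees, eigenvalues and edge strengths are controlled, that the girth exceeds a constant, and that the blocks are connected in at most $h$ steps through overlaps of depth $L$. Then $h^2e^{O(L)}\log p$ samples per block suffice to recover $E$ in polynomial time, and $e^{\Omega(L)}\log p$ are necessary.
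\end{mainres}

\paragraph{Organization.} Section~\ref{sec:char} describes the obstruction to identifiability and the equations we use. Section~\ref{sec:pop} treats the population problem, and Section~\ref{sec:fin} treats finite samples. Proofs are in Appendices~\ref{app:main} and~\ref{app:aux}.

\section{Characterization of the Problem}\label{sec:char}
\subsection{Setting}
Write $N(j)$ for the neighbors of $j$, $N[j]=N(j)\cup\{j\}$, and $\theta_j$ for column $j$ of $\Theta$. The set $\partial U$ consists of the nodes outside $U$ that have a neighbor in $U$. Vectors indexed by a subset of $V$ are extended by zeros, and $\|\cdot\|_\infty$ is the entrywise maximum norm. A \emph{completion} is a matrix $\Theta'\succ0$ with $[\Theta'^{-1}]_O=\Sigma_O$. ``Almost every'' refers to Lebesgue measure on the positive definite matrices with graph $G$.

Let $\ell(A,B)$ be the largest number of vertex-disjoint paths from $A$ to $B$, where a node of $A\cap B$ counts as a path. By Menger's theorem, it equals the smallest size of a set meeting all such paths.

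\begin{lemma}[\textsc{Ranks and paths} {\cite[Theorem 2.15]{std}}]\label{lem:rank}
For almost every $\Theta$, we have $\rk\Sigma_{AB}=\ell(A,B)$ for all $A,B\subseteq V$.
\end{lemma}
We call $\Theta$ \emph{generic} if it has this property.

\subsection{Non-identifiability and its limits}\label{sec:nonid}
Some condition on $(G,O)$ is needed. Suppose that $(j,k)\in O^c$ is an edge, and that the other neighbors of $j$ and of $k$ form the same clique $T$. Replace the conditional covariance of $X_j$ and $X_k$ given $X_T$ by zero, keeping their conditional variances. This alters only $\Sigma_{jk}$. It alters $\Theta$ only within $T\cup\{j,k\}$, so it deletes the edge $(j,k)$ and creates none. No method can detect this edge.

Theorem 2.1 of \cite{vda} states that $G$ is identifiable only if $E\subseteq O$, even when $|E|$ is known. Its proof gives a counterexample, and so excludes identification of all graphs at once. Theorem~\ref{thm:sparse} shows that the statement does not hold graph by graph. Similarly, $\mathcal S_{\rm off}$ is minimal relative to all completions with a given distortion pattern, including dense and non-generic ones. This leaves room for exact recovery.

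\subsection{Our approach}
The set of \emph{witnesses} of $S\subseteq V$ is
\[
I(S)=\{i\in V:(i,s)\in O\text{ for all }s\in S\}.
\]
It may intersect $S$, and it shrinks as $S$ grows. Since $\Sigma\theta_j=e_j$,
\begin{equation}\label{eq:iv}
\Sigma_{W,N[j]}\,\theta_j=0\qquad\text{for every }W\subseteq I(N[j])\setminus\{j\},
\end{equation}
and the matrix in \eqref{eq:iv} is fully observed. The next lemma describes all other solutions of such equations.

\begin{lemma}[\textsc{Null vectors come from separators}]\label{lem:null}
Let $\Theta$ be generic, and let $\ker\Sigma_{WS}$ have dimension $c\ge1$. There are disjoint sets $T,U$ with $|T|=|S|-c$, $U\cap W=\emptyset$, $\partial U\subseteq T$ and $S\subseteq U\cup T$ such that:
\begin{enumerate}[(i).]
\item $\ker\Sigma_{WS}\subseteq{\rm span}\{\theta_j:j\in U\}$, and in particular $|U|\ge c$;
\item for each $k\in U\cup T$, the vector $\Sigma_{Wk}$ lies in the column space of $\Sigma_{WS}$.
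\end{enumerate}
\end{lemma}
A spurious solution thus mixes the columns of a region $U$ with at least two nodes. Such a region cannot fit inside $S$ together with $T$ when $c=1$, and part (ii) exposes a node that is left out.

\section{Graph Recovery: Population Analysis}\label{sec:pop}
In this section $\Sigma_O$ is known. Fix $d\ge1$. A \emph{candidate} is a pair $(S,J)$ with $1\le|S|\le d+1$, $J\subseteq S\cap I(S)$ and $|J|\le1$. Put
\[
W=I(S)\setminus J,\qquad W_k=I(S\cup\{k\})\setminus J .
\]
The candidate is \emph{accepted} if it passes three tests, all of which involve only $\Sigma_O$:
\begin{enumerate}[(T1).]
\item $\rk\Sigma_{WS}=\rk\Sigma_{W,S\setminus\{i\}}=|S|-1$ for every $i\in S$.
\item $\rk\Sigma_{W_k,S\cup\{k\}}>\rk\Sigma_{W_kS}$ for every $k\notin S$.
\item If $J\ne\emptyset$, then $\rk\Sigma_{I(S)S}=|S|$.
\end{enumerate}
Test (T1) says that $\ker\Sigma_{WS}$ is spanned by one vector, whose support is all of $S$.

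\begin{algo}[\textsc{Quilting by rank tests}]\label{alg:rank}
Input: $\Sigma_O$ and $d$.
\begin{enumerate}
\item Find the accepted candidates $a=(S_a,J_a)$ and their null vectors $v_a$. Unless there are exactly $p$ of them, report ``incomplete'' and stop.
\item By maximum weight matching, find the bijection $\pi$ from accepted candidates to $V$ that maximizes $\prod_a|v_a(\pi(a))|$.
\item Output the graph with $N[\pi(a)]=S_a$.
\item Let $\Phi$ have $v_a/v_a(\pi(a))$ as its column $\pi(a)$. Output $\Phi\,{\rm diag}\big([\Phi^{-1}]_{jj}/\Sigma_{jj}\big)$.
\end{enumerate}
\end{algo}
The cost is $p^{d+O(1)}$ arithmetic operations.

\subsection{Certified recovery}
\begin{definition}[\textsc{Resolvable node}]
A node $j$ is resolvable if $\ell\big(I(N[j])\setminus\{j\},N(j)\big)=\deg j$ and, for every $k\notin N[j]$,
\[
\ell\big(Y_k,N[j]\cup\{k\}\big)>\ell\big(Y_k,N[j]\big),\qquad\text{where }Y_k=I(N[j]\cup\{k\})\setminus\{j\}.
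\]
\end{definition}
In words, the neighbors of $j$ reach the witnesses along disjoint paths, and any further node contributes one more path. The property depends only on $(G,O)$. Every node is resolvable when $O=V\times V$.

\begin{theorem}[\textsc{Certified exact recovery}]\label{thm:cert}
Let $G$ and $O$ be arbitrary, and let $\Theta$ be generic.
\begin{enumerate}[(i).]
\item The accepted candidates are in bijection with the resolvable nodes of degree at most $d$. The candidate of node $j$ is $(N[j],\{j\}\cap I(N[j]))$, and its null vector is proportional to $\theta_j$.
\item Algorithm~\ref{alg:rank} outputs $G$ and $\Theta$ if all nodes are resolvable and have degree at most $d$. Otherwise it reports ``incomplete''.
\end{enumerate}
\end{theorem}
The user need not assume resolvability, because the algorithm checks it. Part (i) is also useful when the algorithm stops early. For example, if $|\Theta_{ij}|<\Theta_{jj}$ for all $i\ne j$, as happens when the diagonal is constant, then the largest entry of $|v_a|$ identifies $j$. The neighborhood of each resolvable node of degree at most $d$ is then recovered, whatever happens elsewhere.

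\begin{corollary}[\textsc{Refinement of the superset}]\label{cor:both}
Run Algorithm~\ref{alg:rank}, and if it reports ``incomplete'', run Algorithm 1 of \cite{vda}. For generic $\Theta$, the output $\hat E$ equals $E$ whenever all nodes are resolvable and have degree at most $d$. Whenever the hypotheses of \cite[Theorem 3.4]{vda} hold, almost everywhere $\hat E_O=E_O$ and $E_{O^c}\subseteq\hat E_{O^c}\subseteq\mathcal S_{\rm off}$.
\end{corollary}

\subsection{Identifiability and the size of the overlap}
Consider the following assumptions:
\begin{enumerate}
\item[(A1).] All degrees are at most $d$.
\item[(A2).] If $|U|\ge2$ and $|U\cap I(S)|\le1$ for some $S$ with $|S|\le d+2$, then $|\partial U|>\max_{j\in U}\deg j$.
\end{enumerate}
Assumption (A2) asks that a region with almost no witnesses be harder to cut off than any one of its nodes.

\begin{theorem}[\textsc{Unique sparsest completion}]\label{thm:sparse}
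Under (A1) and (A2), every node is resolvable. If $\Theta$ is generic, every completion $\Theta'\ne\Theta$ has strictly more edges than $\Theta$.
\end{theorem}
The competitor $\Theta'$ need not be generic or have bounded degree.

Call $G$ \emph{internally $(d+1)$-connected} if there is no partition $V=U\cup T\cup Y$ with $|T|\le d$, $|U|,|Y|\ge2$ and no edge between $U$ and $Y$.

\begin{corollary}[\textsc{Small overlaps suffice}]\label{cor:small}
Let $G$ satisfy (A1) and be internally $(d+1)$-connected, and let $\Theta$ be generic.
\begin{enumerate}[(i).]
\item If every set of at most $d+2$ nodes has at least $d+3$ witnesses, then (A2) holds. This is the case if $|\bigcap_kV_k|\ge d+3$.
\item If only the sets $N[j]$ are known to have at least $d+3$ witnesses, then Algorithm~\ref{alg:rank} outputs $\Theta$ once (T2) is replaced by the requirement $|I(S)|\ge d+3$.
\end{enumerate}
The hypothesis on $G$ holds with $d=4$ for the $s\times s$ torus, $s\ge5$. For fixed $d\ge4$, it holds for a uniformly random $d$-regular graph with probability tending to one.
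\end{corollary}
For an extreme case of part (i), fix $B$ with $|B|=d+3$ and use the blocks $B\cup\{k\}$, $k\notin B$. Each session records $d+4$ variables. At most $(d+4)p$ distinct covariances are observed, about twice the number $(d/2+1)p$ of free parameters of a $d$-regular model. Part (ii) covers sequential layers, provided each neighborhood lies in the union of some layers that share $d+3$ nodes.

\section{Graph Recovery: Finite Sample Analysis}\label{sec:fin}
For $(i,j)\in O$, let $\hat\Sigma_{ij}$ be the average of $X_iX_j$ over the independent samples that record both variables. Let $\bar n$ be the smallest number of samples in any of these averages.

\subsection{Estimators}
The \emph{sample version of Algorithm~\ref{alg:rank}} has a threshold $\tau$. It replaces $\rk\Sigma_{AB}$ by the largest $r$ such that some $r\times r$ submatrix of $\hat\Sigma_{AB}$ has smallest singular value greater than $\tau$, or by $0$ if there is none. For an accepted candidate, it chooses $|S|-1$ rows $R\subseteq W$ that maximize the $(|S|-1)$th singular value of $\hat\Sigma_{RS}$, and takes $v_a$ to be a unit null vector of $\hat\Sigma_{RS}$. If $|S|=1$, it takes the coordinate vector of $S$. It then performs steps 2 and 3. The cost is $p^{O(d)}$.

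Our second estimator rests on a property of trees. There, $\rho_{xb}/\rho_{ib}$ equals the correlation $\rho_{ix}$ if $i$ lies between $x$ and $b$, and otherwise has the same sign and a larger magnitude. A missing correlation is therefore the smallest of a family of ratios.

\begin{algo}[\textsc{Quilting by correlation ratios}]\label{alg:tree}
Input: $\hat\Sigma_O$, a connected graph $H$ on the blocks, and $\alpha,\lambda,\tau>0$.
\begin{enumerate}
\item Put $\hat\rho_{xy}=\hat\Sigma_{xy}/(\hat\Sigma_{xx}\hat\Sigma_{yy})^{1/2}$ for $(x,y)\in O$.
\item For each $i\in V$, choose a block $V_k\ni i$ and put $\hat a^k_x=\hat\rho_{ix}$ for $x\in V_k$. Traverse a breadth-first tree of $H$ from this block. When passing from a block $V_k$ to a new block $V_l$, let $\hat a^l_x$, for $x\in V_l$, be an element of least absolute value in
\[
\big\{\hat\rho_{xb}/\hat a^k_b\;:\;b\in V_k\cap V_l,\ |\hat a^k_b|\ge\alpha/2\big\},
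\]
or $0$ if this set is empty. Put $\hat P_{ix}=\hat a^l_x$ for any $l$ with $x\in V_l$.
\item For each $j$, let $\hat w_j$ minimize $\|w\|_1$ subject to $\|\hat Pw-e_j\|_\infty\le\lambda$.
\item Output $\hat E=\{(i,j):i\ne j,\ |\hat w_j(i)|>\tau\}$.
\end{enumerate}
\end{algo}
Step 3 is the CLIME program of \cite{cll}. The cost is $O(Kp^3)$ operations and $p$ linear programs.

\subsection{Statistical properties of the estimators}
\subsubsection{Notation and assumptions}
For a matrix of rank $r\ge1$, consider the largest value of the smallest singular value over its $r\times r$ submatrices. The \emph{margin} $\mu>0$ is the minimum of this quantity over the nonzero matrices in (T1)--(T3), for all candidates.

A set $B$ has \emph{depth at most $L$} if every node $j$ is within graph distance $L$ of $B$, and remains so after the deletion of any one edge at $j$. In particular, $B$ contains all leaves and isolated nodes. We use the following assumptions:
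\begin{enumerate}
\item[(A3).] The eigenvalues of $\Theta$ lie in $[1/\kappa,\kappa]$.
\item[(A4).] $|\Theta_{ij}|\ge\nu$ on $E$, where $0<\nu\le\kappa$.
\item[(A5).] $H$ has diameter at most $h$, where $h\ge1$, and $V_k\cap V_l$ has depth at most $L$ for every edge $kl$ of $H$.
\item[(A6).] $G$ has no cycle of length at most $4r+1$, where
\begin{equation}\label{eq:par}
\alpha=\Big(\frac\nu\kappa\Big)^L,\quad \varepsilon=\frac{\nu}{5\kappa^5(d+1)},\quad \eta=\frac{\alpha^2\varepsilon}{8h},\quad r=L+\Big\lceil\kappa^2\log\frac{8\kappa^2}{\eta}\Big\rceil .
\end{equation}
\end{enumerate}
The girth required by (A6) does not depend on $p$. Below, $\zeta\in(0,1)$ and $C_0$ is a universal constant.

\subsubsection{Main theorems}
\begin{theorem}[\textsc{Certified recovery, finite samples}]\label{thm:fin}
Let $G$ and $O$ be arbitrary, and let $\Theta$ be generic and satisfy (A3). Put $\tau=(d+2)\kappa\sqrt{3200\log(4p^2/\zeta)/\bar n}$. If
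\[
\bar n\ \ge\ C_0\,\kappa^6d^2\mu^{-2}\log(p/\zeta),
\]
then, with probability at least $1-\zeta$, the sample version of Algorithm~\ref{alg:rank} accepts the same candidates as the population version. On this event it outputs $E$ if all nodes are resolvable and have degree at most $d$, and it reports ``incomplete'' otherwise.
\end{theorem}
The bound involves the degree of $G$ instead of $\tilde d$. Corollary~\ref{cor:both} carries over, with Algorithm 2 of \cite{vda} as the fallback, when both sample size requirements hold. The margin depends on the instance, and it can decay with $p$ when some nodes are far from their witnesses. The next theorem has no such parameter.

\begin{theorem}[\textsc{Uniform exact recovery}]\label{thm:tree}
Assume (A1) and (A3)--(A6). Run Algorithm~\ref{alg:tree} with $\alpha$ from \eqref{eq:par}, $\lambda=\kappa^2\sqrt{d+1}\,\varepsilon$ and $\tau=\nu/(2\kappa)$. If
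\[
\bar n\ \ge\ C_0\,h^2d^2\kappa^{14}\nu^{-2}(\kappa/\nu)^{4L}\log(p/\zeta),
\]
then, with probability at least $1-\zeta$, we have $\hat E=E$, and $\hat w_j(i)$ has the sign of $\Theta_{ij}$ on every edge.
\end{theorem}
The theorem holds for every $\Theta$ in the class. It does not restrict the number of edges in $O^c$, and allows them to be the strongest in the graph. The blocks need not have a common node. Although the algorithm divides by small numbers at each step along $H$, the sample size grows only as $h^2$.

The overlaps can be an arbitrarily small fraction of $V$. On a cycle, taking every $L$th node gives depth at most $L$. If all degrees lie in $[3,d]$ and (A6) holds, at least $2^L$ nodes remain within distance $L$ of $j$ after an edge at $j$ is deleted. Sample the nodes independently with probability $\beta$, and add each node at which the depth condition fails. The resulting set has depth at most $L$ and expected density at most $\beta+d\exp(-\beta2^L)$.

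\begin{theorem}[\textsc{Lower bound}]\label{thm:low}
Let $L\ge2$ be even, $0<\nu\le1/3$, $m\ge17$ and $p=m(L+2)$. There are two blocks and a family of models satisfying (A1) and (A3)--(A6), with $d=\kappa=2$ and $h=1$, that have the following property. If each block is sampled $n\le\nu^{-(L+2)}\log(m-1)/600$ times, every estimator of $E$ errs with probability greater than $1/2$ on some model of the family.
\end{theorem}
All models in this family have the same $E_O$, so the cost is entirely that of recovering $E_{O^c}$.

\section{Discussion}
The maximum determinant completion treats the unobserved edges as a perturbation, which is why they must be weak and can be located only roughly. Equation \eqref{eq:iv} uses the sparsity of the true precision matrix, and stronger unobserved edges do not invalidate it.

Our exact recovery conditions are structural, and they are not implied by the hypotheses of \cite{vda}. Section~\ref{sec:nonid} shows that some structural condition is needed. Resolvability characterizes the success of Algorithm~\ref{alg:rank}, but we do not claim that it is necessary for every method. Three questions remain open: a full characterization of the identifiable pairs $(G,O)$, dimension-free bounds on $\mu$ for graphs with many short cycles, and the gap between the exponents of $L$ in Theorems~\ref{thm:tree} and~\ref{thm:low}.

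\appendix
\section{Proofs of Main Results}\label{app:main}
\subsection{Characterization of the Problem}
We use the Markov property in the following form. If $T$ meets every path from $A$ to $B$, then
\begin{equation}\label{eq:markov}
\Sigma_{AB}=\Sigma_{AT}\Sigma_{TT}^{-1}\Sigma_{TB},
\end{equation}
where the right side is zero if $T=\emptyset$.

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
We include the short argument. Equation \eqref{eq:markov} gives $\rk\Sigma_{AB}\le\ell(A,B)$. Take $\ell(A,B)$ disjoint paths, with end sets $A'\subseteq A$ and $B'\subseteq B$. For a precision matrix whose edges are exactly those of the paths, $\Sigma_{A'B'}$ is diagonal and invertible after reordering. So $\det\Sigma_{A'B'}$ is a nonzero rational function of the entries of $\Theta$ allowed by $G$, and it vanishes on a null set. There are finitely many pairs $(A,B)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:null}]
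Let $T$ be a smallest set meeting all paths from $W$ to $S$. By genericity, $|T|=\rk\Sigma_{WS}=|S|-c$. Let $U$ be the set of nodes reachable from $S\setminus T$ in $G-T$. Then $U\cap W=\emptyset$, $\partial U\subseteq T$ and $S\subseteq U\cup T$. Equation \eqref{eq:markov} holds for $A=V\setminus U$ and $B=U\cup T$. In particular, $\Sigma_{WS}=\Sigma_{WT}\Sigma_{TT}^{-1}\Sigma_{TS}$. This product has rank $|T|$, so $\Sigma_{WT}$ is injective and has the same column space as $\Sigma_{WS}$.

If $\Sigma_{WS}v=0$, injectivity gives $\Sigma_{TS}v=0$, and \eqref{eq:markov} gives $\Sigma_{V\setminus U,S}v=0$. Thus $\Sigma v$ is supported on $U$, and $v=\Theta(\Sigma v)$ proves (i). For $k\in U\cup T$, we have $\Sigma_{Wk}=\Sigma_{WT}\Sigma_{TT}^{-1}\Sigma_{Tk}$, which proves (ii).
\end{proof}

\subsection{Graph Recovery: Population Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:cert}]
(i) Let $(S,J)$ be accepted, with null vector $v$. Apply Lemma~\ref{lem:null} to $\Sigma_{WS}$, for which $c=1$. Suppose that some $k\in U\cup T$ lies outside $S$. By part (ii) of the lemma, $\Sigma_{Wk}$ is in the column space of $\Sigma_{WS}$. Restricting to the rows $W_k\subseteq W$ contradicts (T2). Hence $U\cup T=S$. Since $|T|=|S|-1$, we get $U=\{j\}$ for some $j\notin W$.

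By part (i) of the lemma, $v$ is proportional to $\theta_j$. Its support is $S$, so $S=N[j]$. If $J=\emptyset$, then $j\notin I(S)$. If $J=\{j'\}$, then (T3) forces $(\Sigma v)_{j'}\ne0$, so $j'=j$. Thus $(S,J)$ is the candidate of $j$.

Now take any node $j$ of degree at most $d$, and consider its candidate. Then $W=I(N[j])\setminus\{j\}$ and $W_k=Y_k$. By \eqref{eq:iv}, the kernel of $\Sigma_{WS}$ contains $\theta_j$, whose support is $S$. So (T1) is equivalent to $\rk\Sigma_{W,N(j)}=\deg j$. Test (T3) follows from (T1), because $(\Sigma\theta_j)_j=1$. By genericity, (T1) and (T2) are therefore the two conditions that define resolvability. Finally, two nodes cannot share an accepted candidate, since their columns would give a kernel of dimension two.

(ii) By (i), there are $p$ accepted candidates exactly when all nodes are resolvable and have degree at most $d$. In that case, Lemma~\ref{lem:match} with $\gamma=0$ shows that step 2 assigns each candidate to its own node. Then $\Phi=\Theta D^{-1}$ with $D={\rm diag}(\Theta_{jj})$. Hence $[\Phi^{-1}]_{jj}=\Theta_{jj}\Sigma_{jj}$, and step 4 returns $\Theta$.
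\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:both}]
By Theorem~\ref{thm:cert}, the output is either $E$ or the output of \cite{vda}, and it is $E$ in the stated case. Under the hypotheses of their theorem, the latter output is $E_O\cup\mathcal S_{\rm off}$, with $\mathcal S_{\rm off}\supseteq E_{O^c}$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $\Theta$ be generic. Fix $j$, and let $S'$ be $N[j]$ or $N[j]\cup\{k\}$ with $k\notin N[j]$. Put $W'=I(S')\setminus\{j\}$. The kernel of $\Sigma_{W'S'}$ contains $\theta_j$. If its dimension were at least two, Lemma~\ref{lem:null} would give a set $U\ni j$ with
\[
|U|\ge2,\qquad U\cap I(S')\subseteq\{j\},\qquad|\partial U|\le|S'|-2\le\deg j,
\]
contrary to (A2). So the kernel is spanned by $\theta_j$. Taking $S'=N[j]$ gives (T1), and hence (T3), for the candidate of $j$. Taking $S'=N[j]\cup\{k\}$ shows that the two ranks in (T2) are $\deg j+1$ and $\deg j$. By Theorem~\ref{thm:cert}, $j$ is resolvable.

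Let $\Theta'$ be a completion, with columns $\theta'_j$ and column supports $S_j$. The matrix $Z=\Sigma\Theta'$ is invertible, so there is a permutation $\pi$ with $Z_{\pi(j)j}\ne0$ for all $j$. We claim that
\begin{equation}\label{eq:count}
|S_j|\ge|N[\pi(j)]|,\quad\text{with equality only if $\theta'_j$ is proportional to $\theta_{\pi(j)}$.}
\end{equation}
If $|S_j|>d+1$, the inequality is strict by (A1). Otherwise put $W=I(S_j)\setminus\{j\}$. The matrices $\Sigma$ and $\Theta'^{-1}$ agree on $W\times S_j$, so $\Sigma_{WS_j}\theta'_j=0$. Lemma~\ref{lem:null} gives a set $U$ that contains the support of $\Sigma\theta'_j$, and hence $\pi(j)$, with $U\cap I(S_j)\subseteq\{j\}$ and $|\partial U|\le|S_j|-1$. If $|U|\ge2$, then (A2) gives $|S_j|>\deg\pi(j)+1$. If $|U|=1$, then $\theta'_j$ is a nonzero multiple of $\theta_{\pi(j)}$. This proves \eqref{eq:count}.

Summing \eqref{eq:count} over $j$ shows that $\Theta'$ has at least as many edges as $\Theta$. Suppose that the counts are equal. Then the only nonzero entries of $Z$ are the $Z_{\pi(j)j}$. A cycle of $\pi$ of length $s\ge2$ would give $Z$ all $s$th roots of a nonzero number as eigenvalues, and these are not all positive. But $Z$ is a product of two positive definite matrices, so its eigenvalues are positive. Hence $Z$ is diagonal. Comparing diagonals in $\Theta'^{-1}=Z^{-1}\Sigma$ shows that $Z$ is the identity.
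\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
We first observe that no set $U$ has $|U|\ge2$, $|V\setminus U|\ge d+2$ and $|\partial U|\le d$. Indeed, such a set would leave at least two nodes outside $U\cup\partial U$.

(i) Every set $U$ in (A2) misses at least $d+2$ witnesses. So $|\partial U|>d$.

(ii) Suppose that $|I(S)|\ge d+3$ and $\Sigma_{WS}$ has a nonzero kernel. In Lemma~\ref{lem:null}, the set $U$ misses $W$ and has $|\partial U|\le d$, so $|U|=1$. The kernel is therefore spanned by a single column of $\Theta$. This shows that the candidate of every node passes (T1) and (T3). It also supplies the only conclusion for which (T2) was used in the proof that accepted candidates belong to nodes. The rest of the proof of Theorem~\ref{thm:cert} is unchanged.

\emph{The torus.} Let $|T|\le4$. Some rows and some columns miss $T$, and together they lie in one component of $G-T$. Let $Z$ be the union of the other components. A row with at most one node of $T$ stays connected and meets a column that misses $T$, so it misses $Z$. If two rows met $Z$, they would therefore contain all of $T$ and all of $Z$. This is impossible, because a node of $Z$ and its two vertical neighbors lie in $Z\cup T$ and occupy three rows. So $Z$ lies in one row, and likewise in one column. Thus $|Z|\le1$.

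\emph{Random regular graphs.} For fixed $d\ge3$, two standard properties hold with probability tending to one. Every set $U$ with $|U|\le p/2$ sends out at least $\iota|U|$ edges, for a constant $\iota>0$ \cite{bol}. For any fixed $c$, no subgraph on at most $c$ nodes has more edges than nodes \cite{wor}. Consider a forbidden partition with $u=|U|\le|Y|$. At most $d^2$ edges leave $U$, so $u\le d^2/\iota$. Let $f$ count the edges inside $U$. Then $f\le u$, and $f\le1$ if $u=2$. The $du-f$ edges meeting $U$ lie within $U\cup T$, so $du-f\le u+|T|$. Hence $|T|\ge2d-3$ if $u=2$, and $|T|\ge3(d-2)$ if $u\ge3$. Both bounds exceed $d$ when $d\ge4$.
\end{proof}

\subsection{Graph Recovery: Finite Sample Analysis}
For Gaussian data satisfying (A3), Lemma 1 of \cite{rwry} and a union bound give
\begin{equation}\label{eq:conc}
\mathbb P\big(\|\hat\Sigma_O-\Sigma_O\|_\infty>t\big)\le4p^2\exp\Big(-\frac{\bar nt^2}{3200\kappa^2}\Big),\qquad0<t\le1/\kappa .
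\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:fin}]
Put $t=\tau/(d+2)$. For large $C_0$ we have $\tau\le\mu/(5\kappa^2)$. Since $\mu\le\kappa$, the bound \eqref{eq:conc} applies, and $\|\hat\Sigma_O-\Sigma_O\|_\infty\le t$ with probability at least $1-\zeta$. We work on this event.

Every square submatrix that is examined has order at most $d+2$, so its singular values move by at most $\tau$. If its order exceeds the true rank of the tested matrix, its smallest empirical singular value is at most $\tau$. If the true rank is positive, some submatrix of that order has smallest empirical singular value at least $\mu-\tau>\tau$. All ranks are thus estimated correctly, and the same candidates are accepted.

Consider the accepted candidate of a node $j$, with $|S|\ge2$. The chosen matrix $\hat\Sigma_{RS}$ has $|S|-1$ singular values, each at least $\mu-\tau\ge\mu/2$. Since $\Sigma_{RS}\theta_j=0$ and $\|\theta_j\|_2\le\kappa$, we have $\|\hat\Sigma_{RS}\theta_j\|_2\le\tau\kappa$. Hence $\theta_j$ is within Euclidean distance $2\tau\kappa/\mu\le2/(5\kappa)$ of a multiple of $v_a$. This multiple is nonzero, because $\|\theta_j\|_2\ge1/\kappa$. If $|S|=1$, then $v_a$ is proportional to $\theta_j$. If $p$ candidates are accepted, Lemma~\ref{lem:match} with $\gamma=2/(5\kappa)$ shows that the matching is correct. The conclusion follows from Theorem~\ref{thm:cert}.
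\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
By \eqref{eq:conc}, the stated sample size gives $\|\hat\Sigma_O-\Sigma_O\|_\infty\le\eta/(8\kappa)$ with probability at least $1-\zeta$. We work on this event. The empirical variances are then at least $1/(2\kappa)$, so Lemma~\ref{lem:corr} gives $|\hat\rho_{xy}-\rho_{xy}|\le\eta/2$ on $O$. Here $P=(\rho_{xy})$ is the true correlation matrix. Put
\[
\xi=2\eta/\alpha,\qquad\omega=2\xi/\alpha=\varepsilon/(2h),\qquad\Lambda_s=(1-\omega)^{-s}.
\]
Since $\varepsilon\le1/10$, we have $h\omega\le1/20$, $\Lambda_h\le(1-h\omega)^{-1}\le20/19$ and $\eta\le\xi\le\alpha/40$.

\paragraph{\textsc{Part 1}: a local tree.} Fix $i$, and let $Q$ be the ball of radius $2r$ around $i$. By (A6), $Q$ induces a tree. Let $\rho^Q$ be the correlations of $(\Theta_{QQ})^{-1}$. Call a node \emph{near} if it is within distance $r$ of $i$, and \emph{far} otherwise. Put $a_x=\rho^Q_{ix}$ for near $x$, and $a_x=0$ for far $x$.

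With $q=1-\kappa^{-2}$, the choice of $r$ gives $4\kappa^2q^{r-L}\le\eta/2$. Lemma~\ref{lem:local} then yields $|a_x-\rho_{ix}|\le\eta/2$ for all $x$ and, for $(x,b)\in O$,
\begin{align}
|\hat\rho_{xb}-\rho^Q_{xb}|&\le\eta&&\text{if $x$ and $b$ are near,}\label{eq:near}\\
|\hat\rho_{xb}|&\le\eta&&\text{if $x$ is far and ${\rm dist}(i,b)\le L$.}\label{eq:far}
\end{align}

For an edge $xy$ of $Q$, the Schur complement of $\Theta_{QQ}$ onto $\{x,y\}$ has off-diagonal entry $\Theta_{xy}$, because no other path joins $x$ and $y$. Its diagonal entries are at most $\kappa$. So $|\rho^Q_{xy}|\ge\nu/\kappa$. By \eqref{eq:markov}, the correlations $\rho^Q$ multiply along paths. Hence $|a_b|\ge\alpha$ whenever ${\rm dist}(i,b)\le L$. Also, for near $x$ and $b$,
\begin{equation}\label{eq:ratio}
\rho^Q_{xb}/a_b=a_x/(\rho^Q_{iz})^2,
\end{equation}
where $z$ is the node common to the three paths joining $i$, $x$ and $b$.

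\paragraph{\textsc{Part 2}: propagation.} We show by induction that, for a block $V_k$ reached after $s\le h$ steps and every $x\in V_k$,
\begin{equation}\label{eq:inv}
\hat a^k_x=c_xa_x+\xi_x\quad\text{for some }c_x\in[1/\Lambda_s,\Lambda_s]\text{ and }|\xi_x|\le\xi .
\end{equation}
For $s=0$, this follows from \eqref{eq:near} and \eqref{eq:far} with $b=i$. Assume \eqref{eq:inv} for $V_k$ with $s<h$, and pass to $V_l$. Call $b\in V_k\cap V_l$ \emph{admissible} if $|\hat a^k_b|\ge\alpha/2$. For such $b$, \eqref{eq:inv} gives $|c_ba_b/\hat a^k_b-1|\le\omega$. So $a_b\ne0$, the node $b$ is near, and
\begin{equation}\label{eq:den}
a_b/\hat a^k_b\in[1/\Lambda_{s+1},\Lambda_{s+1}].
\end{equation}
Every $b\in V_k\cap V_l$ within distance $L$ of $i$ is admissible, since $|\hat a^k_b|\ge\alpha/\Lambda_h-\xi\ge\alpha/2$. At least one such $b$ exists by (A5).

Let $x\in V_l$, and write $y_b=\hat\rho_{xb}/\hat a^k_b$. If $x$ is far, then \eqref{eq:far} gives $|y_b|\le\xi$ for a node $b$ within distance $L$ of $i$. Thus $|\hat a^l_x|\le\xi$, as required.

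If $x$ is near, let $\sigma$ be the sign of $a_x$. By \eqref{eq:near} and \eqref{eq:ratio}, every admissible $b$ satisfies
\[
\Big|\,y_b-\frac{a_b}{\hat a^k_b}\cdot\frac{a_x}{(\rho^Q_{iz})^2}\Big|\le\xi .
\]
With \eqref{eq:den} and $(\rho^Q_{iz})^2\le1$, this gives $\sigma y_b\ge|a_x|/\Lambda_{s+1}-\xi$. If $x\ne i$, delete the first edge of the path from $i$ to $x$. By (A5), some $b^*\in V_k\cap V_l$ is still within distance $L$ of $i$. If $x=i$, take any $b^*\in V_k\cap V_l$ within that distance. In both cases $b^*$ is admissible and has $z=i$, so $|y_{b^*}|\le\Lambda_{s+1}|a_x|+\xi$. The ratio of least absolute value therefore satisfies
\[
|a_x|/\Lambda_{s+1}-\xi\ \le\ \sigma\hat a^l_x\ \le\ \Lambda_{s+1}|a_x|+\xi,
\]
which is \eqref{eq:inv} for $V_l$.

\paragraph{\textsc{Part 3}: selection.} Since $|a_x|\le1$, Parts 1 and 2 give
\[
\|\hat P-P\|_\infty\le(\Lambda_h-1)+\xi+\eta\le\tfrac{20}{19}h\omega+\tfrac12\omega+\tfrac14\omega\le\varepsilon .
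\]
Let $\Omega=P^{-1}$, so that $\Omega_{ij}=\Theta_{ij}(\Sigma_{ii}\Sigma_{jj})^{1/2}$. Its entries on $E$ have magnitude at least $\nu/\kappa$, and its spectral norm is at most $\kappa^2$. By (A1), its columns $w_j$ satisfy $\|w_j\|_1\le M:=\kappa^2\sqrt{d+1}$.

We now argue as in \cite{cll}. We have $\|\hat Pw_j-e_j\|_\infty\le\varepsilon M=\lambda$, so $w_j$ is feasible and $\|\hat w_j\|_1\le M$. Hence $\|P\hat w_j-e_j\|_\infty\le2\varepsilon M$, and
\[
\|\hat w_j-w_j\|_\infty=\|\Omega(P\hat w_j-e_j)\|_\infty\le2\varepsilon M^2=\frac{2\nu}{5\kappa}.
\]
Thresholding at $\nu/(2\kappa)$ recovers $E$ and its signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Put $u=L/2$. The reference model consists of $m$ disjoint paths $x_0,\dots,x_{L+1}$, with unit variances and correlation $\nu^{|s-t|}$ between $x_s$ and $x_t$ on the same path. Let $B$ contain the ends of all paths, $A$ the nodes $x_1,\dots,x_u$, and $C$ the nodes $x_{u+1},\dots,x_L$. The blocks are $A\cup B$ and $B\cup C$. For $l=2,\dots,m$, model $l$ exchanges the right halves $x_{u+1},\dots,x_{L+1}$ of paths $1$ and $l$.

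These $m-1$ graphs are distinct forests of maximum degree two, and $B$ has depth at most $L$ in each. The covariance eigenvalues lie in $[\frac{1-\nu}{1+\nu},\frac{1+\nu}{1-\nu}]\subseteq[\frac12,2]$. The precision entries on edges have magnitude $\nu/(1-\nu^2)\ge\nu$.

Let $\Delta$ be the difference between the covariances of model $l$ and of the reference model on $A\cup B$. Its only nonzero entries join one of two left halves to one of two right ends. So
\[
\|\Delta\|_F^2=8\sum_{s=0}^u\nu^{2(L+1-s)}\le9\nu^{L+2}.
\]
The Kullback--Leibler divergence of one sample from this block is $\frac12\sum_i(\lambda_i-1-\log\lambda_i)$, where the $\lambda_i\in[\frac14,4]$ are the eigenvalues of one covariance relative to the other. We have $\lambda_i-1-\log\lambda_i\le4(\lambda_i-1)^2$ and $\sum_i(\lambda_i-1)^2\le4\|\Delta\|_F^2$. The divergence is thus at most $72\nu^{L+2}$, and the same bound holds on $B\cup C$. By Fano's inequality, the average error probability over the family is at least
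\[
1-\frac{144\,n\nu^{L+2}+\log2}{\log(m-1)}\ \ge\ 1-0.24-0.25\ >\ \frac12.\qedhere
\]
\end{proof}

\section{Auxiliary Results}\label{app:aux}
\begin{lemma}[\textsc{Matching columns to nodes}]\label{lem:match}
Let $\|w_j-\theta_j\|_\infty\le\gamma<\lambda_{\min}(\Theta)/2$ for all $j$. Then the identity is the unique permutation maximizing $\prod_j|w_j(\pi(j))|$. This remains true if each $w_j$ is multiplied by a nonzero scalar.
\end{lemma}
\begin{proof}
For $i\ne j$, consider the symmetric $2\times2$ matrix with diagonal $\Theta_{ii}-\gamma$, $\Theta_{jj}-\gamma$ and off-diagonal entry $|\Theta_{ij}|+\gamma$. It is within spectral distance $\sqrt2\gamma$ of a matrix whose eigenvalues are at least $\lambda_{\min}(\Theta)$, so it is positive definite. Hence $|w_j(i)|<[(\Theta_{ii}-\gamma)(\Theta_{jj}-\gamma)]^{1/2}$. If $F\ne\emptyset$ is the set of points moved by $\pi$, then
\[
\prod_{j\in F}|w_j(\pi(j))|<\prod_{j\in F}(\Theta_{jj}-\gamma)\le\prod_{j\in F}|w_j(j)|.
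\]
The factors with $j\notin F$ are positive and common to both products. Rescaling multiplies all products by the same constant.
\end{proof}

\begin{lemma}[\textsc{Perturbation of correlations}]\label{lem:corr}
Let $a,b,a',b'>0$ and $|c'|\le\sqrt{a'b'}$. If $|a-a'|$, $|b-b'|$ and $|c-c'|$ are at most $t$, then $|c/\sqrt{ab}-c'/\sqrt{a'b'}|\le2t/\min(a,b)$.
\end{lemma}
\begin{proof}
The difference is at most $|c-c'|/\sqrt{ab}+|\sqrt{a'b'/(ab)}-1|$. Both $a'/a$ and $b'/b$ are within $t/\min(a,b)$ of $1$, and hence so is their geometric mean.
\end{proof}

The last lemma uses the polynomial approximation idea of \cite{dms}.

\begin{lemma}[\textsc{Locality}]\label{lem:local}
Assume (A3), and put $q=1-\kappa^{-2}$. Then $|\rho_{xy}|\le\kappa^2q^{{\rm dist}(x,y)}$. If $Q$ is the ball of radius $2r$ around $i$, and $x,y$ are within distance $r$ of $i$, then $|\rho_{xy}-\rho^Q_{xy}|\le4\kappa^2q^{r+1}$.
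\end{lemma}
\begin{proof}
Put $F={\rm Id}-\Theta/\kappa$, whose spectral norm is at most $q$. Then $\Sigma=\kappa^{-1}\sum_{s\ge0}F^s$ and $(\Theta_{QQ})^{-1}=\kappa^{-1}\sum_{s\ge0}(F_{QQ})^s$. In each series, the terms with $s\ge s_0$ have total norm at most $\kappa q^{s_0}$. The entry $[F^s]_{xy}$ is a sum over walks of $s$ steps from $x$ to $y$, with pauses allowed. It vanishes for $s<{\rm dist}(x,y)$. Since all variances are at least $1/\kappa$, this gives the first claim.

A walk of at most $r$ steps from a node within distance $r$ of $i$ stays in $Q$. For pairs of such nodes, the two series agree up to $s=r$, so the covariances differ by at most $2\kappa q^{r+1}$. Lemma~\ref{lem:corr} gives the second claim.
\end{proof}

\end{document}
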